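\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Fano structures on the flag manifolds\\ of Borel and Hirzebruch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Exam}[Thm]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\maketitle

\section{Introduction}

Let $n\geq 2$ and let
$$F_n=U(n+2)/(U(1)\times U(1)\times U(n))$$
be the manifold of pairs of orthogonal lines in $\C^{n+2}$. It underlies two homogeneous Fano manifolds of dimension $2n+1$. One is the variety $\Fl(1,2)$ of point--line flags in $\PP^{n+1}$. The other is the variety $\Fl(1,n+1)$ of point--hyperplane flags, which is the twistor space of the Grassmannian of $2$-planes. Borel and Hirzebruch \cite{B-H} found that the two have different Chern numbers when $n=2$. Kotschick and Terzi\'c \cite{K-Te} extended this to all $n$. The problem is whether $F_n$ has any other Fano structure, or any other K\"ahler--Einstein structure.

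The corresponding problem for projective spaces was solved by Hirzebruch and Kodaira \cite{H-K} and Yau \cite{Y}. Brieskorn \cite{Br} treated quadrics, assuming in even dimension that the canonical bundle is not ample. Kotschick and Thung \cite{K-Th} treated the twistor space of $G_2/SO(4)$. Watanabe \cite{Wa} has recently proved that a Fano manifold homotopy equivalent to a complete flag variety is isomorphic to it. This strengthens a rigidity theorem of Weber and Wi\'sniewski \cite{W-W} and covers $F_1$. It rests on a positive definite quadratic relation among divisor classes, and $F_n$ has no quadratic relation for $n\geq2$. For $n=2$, Li \cite{Li} showed that $\Fl(1,2)$ has exactly one Fano degeneration.

We solve the problem for every $n\geq 2$. When $n$ is even, let $\cN$ be a null correlation bundle on $\PP^{n+1}$ and put $Z_n=\PP(\cN(1)\oplus\cO)$.
\vspace{0.12cm}

{\bf Theorem 5.2}. {\em The Fano manifolds homeomorphic to $F_n$ are exactly $\Fl(1,2)$, $\Fl(1,n+1)$ and, when $n$ is even, $Z_n$.}
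\vspace{0.12cm}

{\bf Corollary 5.3}. {\em A compact K\"ahler--Einstein manifold homeomorphic to $F_n$ is, after rescaling, holomorphically isometric to $\Fl(1,2)$ or $\Fl(1,n+1)$ with its invariant K\"ahler--Einstein metric.}
\vspace{0.12cm}

The corollary assumes no symmetry and no sign for the Einstein constant. We also show that every K\"ahler manifold homeomorphic to $F_n$ is projective and uniruled (Theorem 5.1), and we prove the analogue of Theorem 5.2 for the symplectic group (Theorem 5.4). We do not classify the K\"ahler structures which are not Fano. Such structures do occur (Example 5.6).

The first Chern class of a K\"ahler structure is found by the method of \cite{H-K}; see \S2. The main difficulty is to find the nef cone, that is, to exclude birational Mori contractions. The hard Lefschetz theorem forces such a contraction to be semismall. This use of it goes back to Wi\'sniewski \cite{Wi2}, and to de Cataldo and Migliorini \cite{dC-M}. Small contractions of fourfolds were described by Kawamata \cite{Ka1}, but here the fibres may have any dimension up to $n$. In \S3 we prove an upper bound for the first Pontryagin class on a fibre, quadratic in the dimension of the fibre. The topology of $F_n$ gives a lower bound which is cubic in $n$, and the two are incompatible. What remains is a question on nef vector bundles, answered in \S4.
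\vspace{0.15cm}

{\bf Notation and Convention}. We work over $\C$. The space $\PP(\cE)$ parametrizes rank one quotients of $\cE$. An {\em elementary contraction} is the contraction of a $K$-negative extremal ray. A birational morphism $f:X\to Y$ is {\em semismall} if $\dim Z-\dim f(Z)\leq\mathrm{codim}\,Z$ for every irreducible subvariety $Z\subset X$. On a projective space we identify characteristic classes with numbers. For $r$ odd, a {\em null correlation bundle} $\cN$ on $\PP^r$ is defined by
\begin{equation}\label{null}
0\to\cO\stackrel{w}\to\Omega(2)\to\cN(1)\to0,
\end{equation}
where $w\in H^0(\Omega(2))=\wedge^2H^0(\cO(1))$ is non-degenerate. It is unique up to an automorphism of $\PP^r$.

\section{Flag manifolds and first Chern classes}

Let $G$ be a simply connected complex semisimple group and $L$ a Levi subgroup. The varieties $G/P$, where $P$ runs over the parabolic subgroups with Levi factor $L$, are the invariant complex structures on one compact manifold $M$. Put $d=\dim_{\C}G/P$. We recall the following facts (cf.\ \cite{B-H}).

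The group $H^2(M,\Z)$ is the character group of $L$. The first Chern class $\kappa_P$ of $G/P$ is the sum of the roots $\alpha$ of the nilradical of $P$. The polynomial $\lambda\mapsto\lambda^d$ on $H^2(M,\R)$ is a non-zero multiple of the product of the $\langle\lambda,\alpha^\vee\rangle$ over these roots. The connected components of $\{\lambda^d\neq0\}$, which we call {\em chambers}, are the ample cones of the varieties $G/P$. In particular, the hard Lefschetz theorem holds in $H^*(M,\R)$ for every $\lambda$ with $\lambda^d\neq0$.

\begin{Lem}\label{kappa}
Let $\kappa\in H^2(M,\Z)$ reduce to $w_2(M)$ modulo $2$, and suppose that $\int_Me^{\kappa/2}\hat A(M)=\pm1$. Then $\kappa=\kappa_P$ for some $P$.
\end{Lem}

\begin{proof}
Fix one parabolic subgroup $P_0$ and a system of positive roots for which it is standard. Then $\kappa_{P_0}=2\rho-2\rho_L$, where $\rho$ and $\rho_L$ are the half sums of the positive roots of $G$ and $L$. Write $\kappa=\kappa_{P_0}+2\mu$. The integral is $\pm\chi(G/P_0,\mu)$, so the Borel--Weil--Bott theorem gives
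$$\prod_{\alpha>0}\frac{\langle\mu+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=\pm1.$$
Hence $\mu+\rho$ is conjugate under the Weyl group to $\nu+\rho$, where $\nu$ is the highest weight of a representation of dimension one. So $\nu=0$, and $\mu+\rho$ is the half sum of a new system of positive roots. Each simple root $\beta$ of $L$ satisfies $\langle\mu+\rho,\beta^\vee\rangle=1$, and is therefore simple for the new system. Thus $L$ is the Levi factor of a standard parabolic subgroup $P$ for that system, and $\kappa_P=2(\mu+\rho)-2\rho_L=\kappa$.
\end{proof}

For the rest of this section we assume that $b_2(M)=2$ and that $H^*(M,\Z)$ is generated in degree two. Let $X$ be a compact K\"ahler manifold homeomorphic to $M$, and identify the two cohomology rings. The classes $w_2$ agree. The rational Pontryagin classes agree by Novikov's theorem \cite{No}.

\begin{Lem}\label{c1}
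$X$ is projective, $\mathrm{Pic}\,X=H^2(M,\Z)$, and $h^{p,0}(X)=0$ for $p>0$. Moreover $c_1(X)=\kappa_P$ for some $P$, and $(-K_X)^d>0$.
\end{Lem}

\begin{proof}
Since $2=2h^{2,0}+h^{1,1}$ and $h^{1,1}>0$, we have $h^{2,0}=0$. So $X$ is projective and all its cohomology is of type $(p,p)$. In particular $\chi(\cO_X)=1$. The Todd class of $X$ is $e^{c_1(X)/2}\hat A(M)$, so Lemma \ref{kappa} gives $c_1(X)=\kappa_P$. Now $X$ and $G/P$ have the same Todd class, and both have Todd genus $1$. They therefore induce the same orientation, and $(-K_X)^d=(-K_{G/P})^d>0$.
\end{proof}

\begin{Lem}\label{semi}
Every birational elementary contraction $f:X\to Y$ is semismall. If $X$ is Fano and has no such contraction, then its ample cone is the chamber containing $c_1(X)$.
\end{Lem}

\begin{proof}
Let $\lambda$ be the pull-back of an ample class on $Y$. Then $\lambda^d\ne0$, so hard Lefschetz holds for $\lambda$. If $Z\subset X$ is irreducible of codimension $e$, then $[Z]\neq0$ and $[Z]\cdot\lambda^{\dim f(Z)+1}=0$. It follows that $\dim f(Z)\geq d-2e$, which is the first assertion.

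Suppose that $X$ is Fano and that both elementary contractions are of fibre type. Then $\lambda^d$ vanishes on both edges of the nef cone and nowhere in its interior. So the interior is a chamber.
\end{proof}

We now specialize to $M=F_n$, where $d=2n+1$. Let $x$ and $y$ be the first Chern classes of the duals of the two tautological line bundles, and put $h_j(x,y)=\sum_{i=0}^jx^iy^{j-i}$. Then
$$H^*(F_n,\Z)=\Z[x,y]/(h_{n+1},h_{n+2}),\qquad x^{n+1}\neq0,\quad x^{n+2}=0.$$
There are six chambers, and the six classes $\kappa_P$ are
\begin{equation}\label{six}
\pm(n+1)(x-y),\qquad \pm(n+2)(x+y)\pm(x-y).
\end{equation}
Exchanging the two lines acts by $(x,y)\mapsto(y,x)$, and complex conjugation acts by $(x,y)\mapsto(-x,-y)$. Up to these diffeomorphisms there are two cases. In each, the nef cone is spanned by $x$ and a class $\xi$.
\vspace{0.12cm}

(I) $\kappa_P=(n+1)(x-y)$ and $\xi=-y$. Here $G/P=\Fl(1,n+1)=\PP(T_{\PP^{n+1}}(-1))$.
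\vspace{0.12cm}

(II) $\kappa_P=(n+2)(x+y)+(x-y)$ and $\xi=x+y$. Here $G/P=\Fl(1,2)=\PP(\Omega_{\PP^{n+1}}(2))$.
\vspace{0.12cm}

In both cases $x$ is the hyperplane class of the base and $\xi$ is the tautological class.

The Chern roots of $\Fl(1,2)$ are $x-y$, $x+e_j$ and $y+e_j$ for $1\leq j\leq n$, where $\sum e_j=x+y$ and $\sum e_j^2=-x^2-y^2$. Adding their squares, we get
\begin{equation}\label{p1}
p_1(F_n)=\frac{n+2}{2}(x+y)^2+\frac n2(x-y)^2.
\end{equation}

\section{Semismall contractions}

In this section $X$ is any projective manifold of dimension $d$, and $f:X\to Y$ is a semismall birational elementary contraction. Let $c$ be the codimension of its exceptional locus.

We use two known facts about a component $E$ of the exceptional locus and a component $F$ of a general fibre of $E\to f(E)$. First, through a general point of $F$ there is a rational curve $C\subset F$ with
\begin{equation}\label{IW}
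\dim E+\dim F\geq d-1+(-K_X\cdot C).
\end{equation}
This is the Ionescu--Wi\'sniewski inequality; see \cite{Wi1}, Theorem 1.1 and its proof. Second, if $\dim E+\dim F=d-1+l$, where $l$ is the length of the ray, then the normalization of $F$ is a projective space. This follows from \cite{CMSB}; see \cite{H-N}, Remark 2.2.

\begin{Lem}\label{slice}
We have $2c\leq d$. Let $Y'\subset Y$ be an intersection of $d-2c$ general very ample divisors, and put $X'=f^{-1}(Y')$. Then $X'$ is smooth of dimension $2c$, and $f':X'\to Y'$ is an isomorphism outside a finite non-empty set of fibres. These fibres have pure dimension $c$. Each of their components $F$ has normalization $g:\PP^c\to F$, and $g^*K_X=\cO(-1)$.
\end{Lem}

\begin{proof}
Let $E$ be a component of the exceptional locus, of codimension $e$. Semismallness gives $\dim E+\dim F\leq d$. By (\ref{IW}), equality holds and $-K_X\cdot C=1$. Hence $\dim f(E)=d-2e$, and the normalization of $F$ is $\PP^e$. The curve $C$ lifts to $\PP^e$, so $-K_X$ pulls back to $\cO(1)$.

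The variety $Y'$ misses $f(E)$ if $e>c$. If $e=c$, it meets $f(E)$ in finitely many general points. By Bertini's theorems $Y'$ is normal and $X'$ is smooth.
\end{proof}

Fix such a component $F$. The normal bundle of $X'$ in $X$ is trivial along $F$. So $W:=g^*\Omega_{X'}$ is a bundle of rank $2c$ on $\PP^c$ with
$$\deg W=-1,\qquad 2\,\ch_2(W)=g^*p_1(X).$$
Assume from now on that $c\geq2$. We do not know in advance that $g$ is an immersion, so we need two estimates.

\begin{Lem}\label{sub}
A subsheaf of $W$ of rank less than $c$ has degree at most $c-1$.
\end{Lem}

\begin{proof}
The Akizuki--Nakano vanishing theorem holds for the pull-back of an ample line bundle by a semismall map (Esnault--Viehweg; see \cite{dC-M}, \S2.4). Apply it on $X'$ to high powers of an ample line bundle on $Y'$. We obtain $R^qf'_*\Omega^p_{X'}=0$ for $p+q>2c$.

The fibres of $f'$ have dimension at most $c$, so $R^cf'_*$ is right exact. The cokernel of $\Omega^p_{X'}\to g_*\wedge^pW$ is supported in dimension less than $c$. Hence $H^c(\PP^c,\wedge^pW)=0$ for $p>c$. Since $\wedge^pW^\vee=(\wedge^{2c-p}W)(1)$, Serre duality gives
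$$H^0(\PP^c,(\wedge^jW)(-c))=0\qquad(j<c).$$
A subsheaf of rank $j$ and degree $k$ gives a non-zero map $\cO(k)\to\wedge^jW$. So $k<c$ when $j<c$.
\end{proof}

Let $\delta$ be the degree of the divisorial part of the torsion sheaf $\mathrm{Coker}(dg:W\to\Omega_{\PP^c})$. The next proof adapts the argument for the normality of minimal log canonical centres in \cite{Ka2}.

\begin{Lem}\label{delta}
$\delta\leq c-2$.
\end{Lem}

\begin{proof}
Replace $Y'$ by an affine neighbourhood of $o=f'(F)$ such that $f'$ is an isomorphism outside $o$. Put $A=-K_{X'}$, which is $f'$-ample. By Hironaka's theorem there is a resolution $Z\to Y'$, composed of blow-ups with centres over $o$, which factors through a morphism $\mu:Z\to X'$. We may assume that the fibre over $o$ is a simple normal crossing divisor $\bigcup E_i$. There is then a $\mathbf{Q}$-divisor $B=\sum b_iE_i$, with all $b_i>0$, such that $-B$ is ample over $Y'$.

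Write $K_Z=\mu^*K_{X'}+\sum k_iE_i$, and let $I$ be the non-empty set of indices with $\mu(E_i)=F$. For $i\notin I$, the image $\mu(E_i)$ does not contain $F$. Perturb $B$ generically, and rescale it so that $\min_{i\in I}(k_i+1)/b_i=1$. Then $b_0=k_0+1$ for one index $0\in I$, we have $b_i<k_i+1$ for the other $i\in I$, and no $b_i$ with $i\neq0$ is an integer. Put
$$D=\sum k_iE_i-\lfloor B\rfloor,\qquad\text{so that}\qquad D+E_0=\sum k_iE_i-\lfloor(1-\epsilon)B\rfloor$$
for small $\epsilon>0$.

For $j\geq-1$ we have $D+j\mu^*A=K_Z+\lceil(j+1)\mu^*A-B\rceil$, and the divisor being rounded up is ample over $Y'$. By the Kawamata--Viehweg theorem, $D+j\mu^*A$ has no higher cohomology and no higher direct images under $\mu$. The same holds for $D+E_0+j\mu^*A$, and hence for its restriction to $E_0$.

The map $E_0\to F$ factors through a morphism $\pi:E_0\to\PP^c$. The sheaf $\cG=\pi_*\cO_{E_0}(D+E_0)$ is torsion-free, and the vanishings give
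\begin{equation}\label{van}
H^i(\PP^c,\cG(j))=0\qquad(i>0,\ j\geq-1).
\end{equation}
They also give $g_*\cG=J'/J$, where $J=\mu_*\cO(D)$ and $J'=\mu_*\cO(D+E_0)$. These are ideals of $\cO_{X'}$, because every $E_i$ is $\mu$-exceptional. At the generic point of $F$, the ideal $J'$ is the whole local ring and $J$ is the maximal ideal. So the natural map $J'/J\to\cO_F$ is generically bijective, and hence injective. Thus $\cG$ is a non-zero ideal of $\cO_{\PP^c}$ whose sections over $g^{-1}(U)$ are regular functions on $U$, for every open $U\subset F$.

The polynomial $\chi(\cG(j))$ has degree $c$, so it does not vanish at all of $j=-1,0,\dots,c-1$. By (\ref{van}), $H^0(\cG(c-1))\neq0$. Let $e_\Delta$ be the order of $\cG$ along a prime divisor $\Delta\subset\PP^c$. We have shown that $\sum e_\Delta\deg\Delta\leq c-1$.

Fix $\Delta$ and an affine open set $U\subset F$ meeting $g(\Delta)$. Choose functions $u_1,\dots,u_{c-1}$ on $U$ which are algebraically independent on $g(\Delta)$. Choose a section $u_c$ of $\cG$ over $g^{-1}(U)$ of order exactly $\max(e_\Delta,1)$ along $\Delta$. All $u_i$ are functions on $U$, and $du_1\wedge\dots\wedge du_c$ has order $\max(e_\Delta-1,0)$ along $\Delta$. Therefore
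$$\delta\leq\sum_\Delta\max(e_\Delta-1,0)\deg\Delta\leq c-2.$$
\end{proof}

\begin{Prop}\label{bound}
If $c\geq2$, then $g^*p_1(X)\leq3c^2-3c+1$.
\end{Prop}

\begin{proof}
Consider a torsion-free sheaf of rank $c$ on $\PP^c$. Let $s_1\geq\dots\geq s_c$ be its Harder--Narasimhan slopes, each repeated according to the rank of its factor. Bogomolov's inequality (\cite{H-L}, Theorem 7.3.1), applied to each factor, gives $2\,\ch_2\leq\sum s_i^2$. We use this for the kernel $W'$ and the image $W''$ of $dg$. Both have rank $c$, and
$$\deg W'=c+\delta,\qquad\deg W''=-(c+1+\delta).$$

All slopes of $W'$ lie in the interval $(0,c-1]$. If $W'$ is semistable, this follows from Lemma \ref{delta}. If it is not, Lemma \ref{sub} shows that the first factor has degree at most $c-1$ and that the last has degree at least $1+\delta$. Hence
$$2\,\ch_2(W')\leq(c-1)(c+\delta)\leq2(c-1)^2.$$

Since $W''\subset\Omega_{\PP^c}\subset\cO(-1)^{\oplus c+1}$, its slopes are $-1-t_i$ with $t_i\geq0$. We have $\sum t_i=1+\delta\leq c-1$. Hence
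$$2\,\ch_2(W'')\leq c+2(c-1)+(c-1)^2.$$
The sum of the two bounds is $3c^2-3c+1$.
\end{proof}

\section{Nef vector bundles on projective spaces}

Let $r\geq3$, and let $\cE$ be a nef vector bundle of rank $r$ on $\PP^r$ with the Chern classes of $\Omega(2)$. Put $Z=\PP(\cE)$, with tautological class $\xi$ and hyperplane class $h$. The cohomology ring of $Z$, together with $\xi$ and $h$, is that of the point--line flag variety of $\PP^r$. The classes $\xi$ and $h$ are nef and independent, so every positive combination of them is ample. In particular $-K_Z=r\xi+2h$ is ample. Hence $\xi$ is semiample. It defines a contraction $\psi$ onto a variety of dimension $2r-2=\dim Z-1$.

\begin{Lem}\label{line}
On a general line, $\cE$ splits as $\cO(1)^{\oplus r-1}\oplus\cO$.
\end{Lem}

\begin{proof}
The degrees of the summands are non-negative and add up to $r-1$. So the number $t$ of trivial summands is positive, and we must show that $t=1$.

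Over a general line $\ell$, the trivial quotients of $\cE|_\ell$ give a subvariety $\ell\times\PP^{t-1}\subset Z$. The curves $\ell\times\{\mathrm{point}\}$ are contracted by $\psi$. Let $\Gamma\subset Z\times Z$ be the closure of the set of pairs of distinct points on such a curve. A pair determines the curve, so
$$\dim\Gamma=(2r-2)+(t-1)+2=\dim Z+t.$$
The class of $\Gamma$ is non-zero, and so defines a non-zero endomorphism of $H^*(Z,\R)$ of degree $-2t$. It commutes with multiplication by $\xi$, because the two pull-backs of $\xi$ to $\Gamma$ agree.

As a graded $\R[\xi]$-module, $H^*(Z,\R)=R\oplus Rh$. Here $R$ is the cohomology of the Grassmannian of lines, on which $\xi$ is the Pl\"ucker class. By hard Lefschetz, an $\R[\xi]$-linear map $R\to R$ of negative degree kills every primitive class, and so is zero. An endomorphism of $R\oplus Rh$ of degree less than $-2$ is therefore zero. Thus $t=1$.
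\end{proof}

\begin{Prop}\label{bundle}
Either $\cE\cong\Omega(2)$, or $r$ is odd and $\cE\cong\cN(1)\oplus\cO$ for a null correlation bundle $\cN$.
\end{Prop}

\begin{proof}
We have $H^i(\cE(j))=H^i(Z,K_Z+(r+1)\xi+(j+2)h)$. For $j=-1$, Kodaira vanishing and $\chi(\Omega(1))=0$ show that $\cE(-1)$ has no cohomology. In particular $H^0(\cE(-2))=0$. For $j=-2$ the cohomology vanishes in degrees $i>1$, because $\xi$ is semiample of Iitaka dimension $\dim Z-1$ (\cite{E-V}, Corollary 5.6). Since $\chi(\Omega)=-1$, we get $H^1(\cE(-2))=\C$. So there is a non-split extension
$$0\to\cE(-1)\to\cF\to\cO(1)\to0.$$
The bundle $\cF$ has rank $r+1$ and degree $0$. Moreover $\cF(1)$ is nef, $H^0(\cF(-1))=0$, and $V:=H^0(\cF)$ maps isomorphically onto $H^0(\cO(1))$.

Let $v:V\otimes\cO\to\cF$ be the evaluation map. If $v$ is generically injective, then it is an isomorphism, since both sides have degree $0$. In that case $\cE(-1)\cong\Omega(1)$. So assume that $\mathcal{K}=\mathrm{Ker}\,v$ is non-zero. It is contained in $\Omega(1)\subset V\otimes\cO$.

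We claim that $\mathcal{K}\cong\cO(-1)$. By Lemma \ref{line}, the restriction of $\cF$ to a general line is either trivial or
\begin{equation}\label{split}
\cO(1)\oplus\cO^{\oplus r-1}\oplus\cO(-1).
\end{equation}
Let $p$ be a general point and let $s\in V$ be a non-zero section vanishing at $p$. In the trivial case $s$ would vanish on the general line through $p$, which is absurd. So we are in case (\ref{split}), and on the general line through $p$ the section $s$ lies in $\cO(1)$. Two independent sections vanishing at $p$ would therefore be proportional everywhere. They would lie in an invertible subsheaf of $\cF$ of positive degree, contrary to $H^0(\cF(-1))=0$. Hence $\mathcal{K}$ has rank one. Being reflexive and contained in $\Omega(1)$, it is $\cO(-k)$ with $k\geq1$. The image $\mathcal{S}$ of $v$ has degree $k$, and (\ref{split}) gives $k\leq1$. This proves the claim. The inclusion $\mathcal{K}\subset\Omega(1)$ is given by some $w\in\wedge^2V$.

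The adjugate of $v$ is a non-zero map $\theta:\cF\to\mathcal{K}=\cO(-1)$ which kills $\mathcal{S}$. A non-zero map from a nef bundle to $\cO$ is surjective, as one sees on lines. So $\theta$ is surjective. Its kernel $\cF'$ is a vector bundle containing $\mathcal{S}$, of the same rank and degree. Hence $\cF'=\mathcal{S}^{\vee\vee}$.

Let $2m$ be the rank of $w$. Then $\mathcal{S}$ is the direct sum of a trivial bundle and the cokernel of a map $\cO(-1)\to\cO^{\oplus2m}$ given by independent linear forms. If $m=1$, the double dual of this cokernel is $\cO(1)$, contrary to $H^0(\cF(-1))=0$. So $m\geq2$. Then $\mathcal{S}$ has projective dimension at most one and is locally free outside codimension four. It is therefore reflexive, and $\mathcal{S}=\cF'$ is locally free. So the linear forms have no common zero, which means that $2m=r+1$.

By (\ref{null}), the kernel of $\cF'(1)\to\cO(2)$ is $\Omega(2)/\cO w=\cN(1)$. This is also the kernel of $\theta:\cE\to\cO$. The latter map is thus non-zero, and hence surjective. The extension $0\to\cN(1)\to\cE\to\cO\to0$ splits, because $H^1(\cN(1))=0$ by (\ref{null}).
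\end{proof}

\section{Fano structures on flag manifolds}

\begin{Thm}\label{uni}
Let $X$ be a compact K\"ahler manifold homeomorphic to $F_n$. Then $X$ is projective and uniruled, and it has no birational elementary contraction.
\end{Thm}

\begin{proof}
By Lemma \ref{c1}, $X$ is projective and $K_X^{2n+1}<0$. So $K_X$ is not nef, and $X$ has an elementary contraction. Uniruledness will therefore follow from the last assertion.

Let $f$ be a birational elementary contraction. It is semismall by Lemma \ref{semi}. Take $g:\PP^c\to X$ as in Lemma \ref{slice}, so that $c\leq n$ and $g^*c_1(X)=1$. In particular $c_1(X)$ is not divisible by $n+1$, and we may assume that it is the class in (II). Put $\sigma=g^*(x+y)$ and $\tau=g^*(x-y)$. These are integers of the same parity, and
\begin{equation}\label{deg}
(n+2)\sigma+\tau=1.
\end{equation}
Hence $\sigma\neq0$ and $|\tau|\geq n+1$.
\vspace{0.12cm}

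(The case $c\geq2$): By (\ref{p1}) and Proposition \ref{bound},
$$\frac{n+2}{2}+\frac{n(n+1)^2}{2}\leq g^*p_1(X)\leq3n^2-3n+1.$$
But the left side exceeds the right side by $n(n^2-4n+8)/2$, which is positive.
\vspace{0.12cm}

(The case $c=1$): The exceptional locus is a prime divisor $E$. On the surface $X'$ of Lemma \ref{slice}, it cuts out a reduced curve whose components are contracted and have canonical degree $-1$. They are $(-1)$-curves, and they are disjoint by negative definiteness. So $g^*E=-1$, and $E-K_X$ is numerically trivial over $Y$. By the Kawamata--Viehweg theorem, $Rf_*\cO_X(E)=\cO_Y=Rf_*\cO_X$. Thus $\chi(\cO_X(E))=1$.

By Lemma \ref{kappa}, $\kappa=c_1(X)+2E$ is one of the classes (\ref{six}). It satisfies $g^*\kappa=-1$, which excludes $c_1(X)$ and $\pm(n+1)(x-y)$. If $\kappa=-c_1(X)$, then $K_X=E$ is effective, contrary to Lemma \ref{c1}. The two remaining classes give $(n+2)\sigma-\tau=\pm1$. Together with (\ref{deg}) this gives $(n+2)\sigma\in\{0,1\}$, contrary to $\sigma\neq0$.
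\end{proof}

\begin{Thm}\label{main}
The Fano manifolds homeomorphic to $F_n$ are exactly $\Fl(1,2)$, $\Fl(1,n+1)$ and, when $n$ is even, $Z_n$.
\end{Thm}

\begin{proof}
The sequence (\ref{null}) splits smoothly, so $Z_n$ is diffeomorphic to $\Fl(1,2)$. The bundle $\cN(1)\oplus\cO$ is globally generated, so $Z_n$ is Fano by the opening remarks of \S4.

Conversely, let $X$ be a Fano manifold homeomorphic to $F_n$. By Lemmas \ref{c1} and \ref{semi} and Theorem \ref{uni}, we may assume that $c_1(X)$ and the nef cone of $X$ are as in (I) or (II). Let $\phi:X\to Y$ be the contraction defined by $x$. Then $x=\phi^*H$ with $H$ ample, and $\dim Y=n+1$.

The class $\xi$ is $\phi$-ample. Up to sign, $h_{n+1}(x,y)$ is a monic polynomial of degree $n+1$ in $\xi$, whose other coefficients are divisible by $x$. Since it vanishes in cohomology, no fibre of $\phi$ contains a subvariety of dimension $n+1$. So all fibres have dimension $n$. A general fibre has anticanonical class $(n+1)\xi$, and is $\PP^n$ by Kobayashi--Ochiai \cite{K-O}.

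An equidimensional morphism from a manifold to a normal variety, whose general polarized fibre is $(\PP^n,\cO(1))$, is a projective bundle over a smooth base (\cite{Fuj}, Lemma 2.12). Thus $X=\PP(\cE)$, where $\cE=\phi_*\cO_X(\xi)$ is nef. The relation $h_{n+1}=0$ must be the relation defining the Chern classes of $\cE$. So these classes are the same multiples of the powers of $H$ as for the homogeneous model. The canonical bundle formula then gives $-K_Y=(n+2)H$, and $Y\cong\PP^{n+1}$ by \cite{K-O}.

In case (I), $\cE$ is nef of rank $n+1$ with $c_1=c_2=1$. By \cite{PSW}, a nef bundle of this rank on $\PP^{n+1}$ with $c_1=1$ is $T(-1)$ or $\cO(1)\oplus\cO^{\oplus n}$. The second has $c_2=0$. So $X\cong\Fl(1,n+1)$.

In case (II), Proposition \ref{bundle} with $r=n+1$ shows that $X\cong\Fl(1,2)$, or that $n$ is even and $X\cong Z_n$.
\end{proof}

Once $c_1(X)$ is known, case (I) can also be read off from the classification of Fano manifolds of large index in \cite{Wi3}.

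\begin{Cor}\label{KE}
A compact K\"ahler--Einstein manifold homeomorphic to $F_n$ is, after rescaling, holomorphically isometric to $\Fl(1,2)$ or $\Fl(1,n+1)$ with its invariant K\"ahler--Einstein metric.
\end{Cor}

\begin{proof}
The canonical bundle is not nef by Lemma \ref{c1}. So the Einstein constant is positive, and the manifold is Fano.

The identity component of $\mathrm{Aut}(Z_n)$ acts on the base $\PP^{n+1}$. The kernel of this action is
$$\mathrm{Aut}(\cN(1)\oplus\cO)/\C^*\cong H^0(\cN(1))\rtimes\C^*.$$
This normal subgroup is not reductive, so $\mathrm{Aut}(Z_n)$ is not reductive. By Matsushima's theorem \cite{Ma}, $Z_n$ has no K\"ahler--Einstein metric. On the other two manifolds of Theorem \ref{main}, the metric is unique up to scale and automorphisms \cite{B-M}.
\end{proof}

\begin{Thm}
Let $m\geq1$. A Fano manifold homeomorphic to $Sp(m+2)/(U(1)\times U(1)\times Sp(m))$ is isomorphic to the variety of isotropic point--line flags in $\PP^{2m+3}$.
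\end{Thm}

\begin{proof}
The flag variety is $\PP(\cN(1))$ over $\PP^{2m+3}$. Its cohomology ring is $\Z[x,y]$ modulo $h_{m+1}(x^2,y^2)$ and $h_{m+2}(x^2,y^2)$. The signed permutations of $x$ and $y$ are induced by diffeomorphisms, and they permute the eight chambers transitively. So for a Fano manifold $X$ homeomorphic to it, Lemma \ref{c1} allows us to assume that $c_1(X)=2x+(2m+2)\xi$, where $\xi=x+y$.

This class is divisible by $2$. By Lemmas \ref{semi} and \ref{slice}, $X$ has no birational elementary contraction, and its nef cone is spanned by $x$ and $\xi$. The argument of Theorem \ref{main}, with the relation $h_{m+1}(x^2,y^2)=0$, gives $X=\PP(\cE)$ for a nef bundle $\cE$ of rank $2m+2$ on $\PP^{2m+3}$ with the Chern classes of $\cN(1)$. Proposition \ref{bundle} applies to $\cE\oplus\cO$. As $\Omega(2)$ has no trivial summand, $\cE\oplus\cO\cong\cN(1)\oplus\cO$. By the Krull--Schmidt theorem, $\cE\cong\cN(1)$.
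\end{proof}

\begin{Exam}
The ten-dimensional manifold $F_2$ of \cite{B-H} has exactly three Fano structures. One is $\Fl(1,3)$, with $c_1^5=4860$. The other two are $\Fl(1,2)$ and $Z_2$, with $c_1^5=4500$. The last is the degeneration studied in \cite{Li}.
\end{Exam}

\begin{Exam}
In Theorem \ref{main} it is not enough to assume that $-K_X$ is nef and big. Let $n$ be even and put $X=\PP(\cN(1)\oplus\cO(2))$ over $\PP^{n+1}$. Since $\cN^\vee\cong\cN$, the dual of (\ref{null}) shows that this bundle is smoothly isomorphic to the tangent bundle. So $X$ is diffeomorphic to $F_n$. Its anticanonical class is $n+1$ times the tautological class, which is nef and big. It is not ample, because $\cN(1)$ has a trivial summand on a jumping line of $\cN$.
\end{Exam}

\end{document}
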